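\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\ub}{\bar u}
\newcommand{\ut}{\tilde u}
\newcommand{\uh}{\hat u}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{\bf Magnus force and spin stress for small rigid balls
in a viscous incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
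\maketitle

\begin{abstract}
We consider rigid balls of radius $\ep$ and mass of order $\ep$ which move
freely in a three-dimensional Navier--Stokes fluid and spin with angular
velocity of order $\ep^{-2}$. The rotational Reynolds number is assumed to lie
below an absolute constant. For one ball we prove that every weak solution
follows an ordinary differential equation with drag and lift, whose first order
expansion is the law of Rubinow and Keller. For $1/\ep$ balls, starting from
prepared data on a deformed lattice, we derive a spray model with internal spin.
The spin acts on the particles through the Magnus force and on the fluid through
a non-symmetric stress. The convergence holds as long as the limit solution is
smooth. The proof combines a relative energy inequality, in which steady flows
around a rotating sphere are attached to the balls of the weak solution, with a
duality estimate for the velocity of each ball.
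\end{abstract}

\section{Introduction}

The subject of this paper is the macroscopic effect of the spin of small
particles suspended in a viscous fluid. The fluid has unit density and viscosity
and, together with $N$ homogeneous rigid balls $B_i(t)=B(X_i(t),\ep)$, fills the
torus $\TT=\R^3/\mathbb Z^3$. Its velocity $u$ and pressure $p$ satisfy
\begin{equation}\label{fluid}
\left\{\begin{array}{ll}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\quad \dv u=0
 &\text{in }\TT\setminus\bigcup_i\overline{B_i(t)},\\[2pt]
u=V_i+\om_i\times(x-X_i)&\text{on }\partial B_i(t).
\end{array}\right.
\end{equation}
Let $\DD u$ be the symmetric gradient, $\sigma(u,p)=2\DD u-pI$, and let $n$
point out of the balls. These move according to
\begin{equation}\label{balls}
X_i'=V_i,\qquad mV_i'=\int_{\partial B_i}\sigma(u,p)n\dd S,\qquad
\tfrac25m\ep^2\om_i'=\int_{\partial B_i}(x-X_i)\times\sigma(u,p)n\dd S .
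\end{equation}
We fix $\mu>0$ and take $m=\mu\ep+\frac43\pi\ep^3$. The mass in excess of the
displaced fluid is then $\mu\ep$, and the relaxation time of a ball is of order
one. We are interested in the regime in which the rotational Reynolds numbers
$\ep^2|\om_i|$ do not tend to zero. The inertia of the fluid then matters on the
scale of a single ball.

Our conventions are $(\nabla\psi)_{jk}=\partial_k\psi_j$ and
$(\dv F)_j=\partial_kF_{jk}$, so that
$f\otimes g:\nabla\psi=f\cdot(g\cdot\nabla)\psi$. Integrals with no domain
indicated are over $\TT$, and $\|\cdot\|$ is the norm of $L^2(\TT)$.

\subsection{The weak formulation}

A solenoidal field $\psi$ is called \emph{admissible} at time $t$ if it has the
form $V_i[\psi]+\om_i[\psi]\times(x-X_i(t))$ in each $B_i(t)$. The scalar
product associated with the kinetic energy is
\[
\langle\psi,\varphi\rangle=\int\psi\cdot\varphi
+\mu\ep\sum_i\Big(V_i[\psi]\cdot V_i[\varphi]
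+\tfrac25\ep^2\om_i[\psi]\cdot\om_i[\varphi]\Big).
\]
By $\langle\psi,\varphi'\rangle$ we mean the same expression with $\varphi$,
$V_i[\varphi]$, $\om_i[\varphi]$ replaced by their time derivatives.

Let $u_0\in L^2(\TT)$ be admissible at time $0$, and put $V_i(0)=V_i[u_0]$,
$\om_i(0)=\om_i[u_0]$. A \emph{weak solution} of \eqref{fluid}--\eqref{balls} on
$(0,T)$ consists of Lipschitz curves $X_i$ and a field
$u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ such that, for a.e.\ $t$,
\begin{itemize}
\item $u(t)$ is admissible and $X_i'=V_i[u]$; we write $V_i=V_i[u]$,
$\om_i=\om_i[u]$;
\item for all solenoidal $C^1$ fields $\varphi$ with $\DD\varphi=0$ near the
balls,
\begin{equation}\label{weak}
\big[\langle u,\varphi\rangle\big]_0^t
=\int_0^t\Big(\langle u,\varphi'\rangle
+\int(u\otimes u-\nabla u):\nabla\varphi\Big);
\end{equation}
\item the energy inequality holds:
\begin{equation}\label{energy}
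\tfrac12\langle u,u\rangle(t)+\int_0^t\|\nabla u\|^2
\le\tfrac12\langle u_0,u_0\rangle .
\end{equation}
\end{itemize}
This is the usual notion. For global existence see \cite{Fe} and, in the
periodic setting, \cite[Section 2.2]{BFRZ2} and the references given there.

By mollification, \eqref{weak} extends to Lipschitz solenoidal fields which are
rigid near the balls. We may add to such a field a Lipschitz solenoidal field
which is rigid in $B_i(t)$ and supported in a concentric ball lying at a
positive distance from the other particles. Indeed, it suffices to dilate the
latter field about $X_i(t)$ by a factor $\lambda>1$ and to let $\lambda\to1$.
We call all fields obtained in this way \emph{test fields}.

\subsection{The limit system}

Let $B$ be the unit ball and $\Omega=\R^3\setminus\overline B$. For small
$a\in\R^3$ let $U=U_a$ be the steady flow around a rotating sphere, and let
$W=W_{a,s}$ be its linear response to a translation with velocity $s\in\R^3$:
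\begin{align}
U\cdot\nabla U&=\dv\sigma(U,P),& U|_{\partial B}&=a\times y,\label{cellU}\\
U\cdot\nabla W+(W-s)\cdot\nabla U&=\dv\sigma(W,Q),& W|_{\partial B}&=s.
\label{cellW}
\end{align}
Both fields are solenoidal in $\Omega$ and vanish at infinity; they are provided
by Lemma \ref{l:cell}. We define the torque $\Gamma(a)$, the resistance matrix
$R(a)$ and the traceless matrix $\Sigma(a)$ by
\begin{gather}
\Gamma(a)=-\int_{\partial B}y\times\sigma(U,P)n\dd S,\qquad
R(a)s=-\int_{\partial B}\sigma(W,Q)n\dd S,\label{coef}\\
\Sigma(a):H=\int_\Omega U\otimes U:H\dd y
-\int_{\partial B}\sigma(U,P)n\cdot Hy\dd S
\quad\text{for all traceless }H.\label{Sigma}
\end{gather}
These functions are smooth, and we show in the Appendix that
\begin{equation}\label{expansion}
\begin{gathered}
R(a)s=6\pi s-\pi\,a\times s+O(|a|^2|s|),\qquad \Gamma(a)=8\pi a+O(|a|^3),\\
\Sigma^{\rm sym}(a)=-\pi\big(a\otimes a-\tfrac13|a|^2I\big)+O(|a|^3).
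\end{gathered}
\end{equation}
The limit system for the number density $\rho$, the velocity $v$ and the spin
$a$ of the particles, and for the fluid velocity $\ub$, is
\begin{equation}\label{limit}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho v)=0,\\[2pt]
\mu(\partial_t+v\cdot\nabla)v=-R(a)(v-\ub),\\[2pt]
\frac25\mu(\partial_t+v\cdot\nabla)a=-\Gamma(a),\\[2pt]
\partial_t\ub+\ub\cdot\nabla\ub-\Delta\ub+\nabla\bar p
=\rho R(a)(v-\ub)-\dv\big(\rho\Sigma(a)\big),\qquad\dv\ub=0.
\end{array}\right.
\end{equation}
For $Hy=\om\times y$, \eqref{Sigma} gives $\Sigma(a):H=\Gamma(a)\cdot\om$. Hence
\[
-\dv\big(\rho\Sigma(a)\big)=\tfrac12\curl\big(\rho\Gamma(a)\big)
-\dv\big(\rho\Sigma^{\rm sym}(a)\big).
\]
Thus the angular momentum lost by the particles is passed to the fluid through
the antisymmetric part of the stress.

\subsection{Discussion and main results}

Rubinow and Keller \cite{RK} found by matched asymptotic expansions that a
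sphere which translates and spins steadily at small Reynolds numbers feels the
lift $\pi\ep^3\om\times(V-\ub)$, in our units. This formula is widely used for
freely moving particles. We know of no proof that a solution of
\eqref{fluid}--\eqref{balls} obeys it. The mathematical work on small bodies in
three dimensions shows that they do not affect the fluid, see e.g.\ \cite{HI}.
It also identifies their motion when they are heavy enough to keep their
velocity \cite{BN1} or light enough to follow the flow \cite{BN2,BFRZ2}.

Continuum theories with internal spin and antisymmetric stress go back to
Condiff and Dahler \cite{CD} and Eringen \cite{Er}. The symmetric stress in
\eqref{expansion} corresponds to the secondary flow computed by Bickley
\cite{Bi}. For the role of this flow and of the Magnus force in experiments on
suspensions of spinners see \cite{JB}. Both effects are absent from the Stokes
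approximation.

Rigorous results on clouds of $N\sim1/\ep$ particles have mostly concerned the
drag. For prescribed particles one obtains Brinkman's force \cite{Al,DGR}, and
rotation is included, for the stationary Stokes system, in \cite{HMS}. Very
heavy particles in a Navier--Stokes fluid are treated in \cite{BFRZ1}. In
\cite{FLR} the drag law is part of the microscopic model. The results closest to
ours are due to H\"ofer and Schubert \cite{HS2}, for vanishing particle inertia,
and to H\"ofer, Mecherbet and Schubert \cite{HoMeSc}. The latter derive the
monokinetic Vlasov--Stokes system for non-rotating balls in a Stokes fluid. They
allow more general configurations than we do, on a time interval which may be
shorter than the life span of the limit solution. As they observe, to use that
solution for the control of the distances one would need to know each velocity
up to an error much smaller than the distance between the particles. We prove an
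estimate of this kind.

In both theorems below $a_*>0$ is an absolute constant. Our first result
concerns one ball.

\begin{Theorem}\label{t1}
Let $N=1$ and let $\ub$ be a smooth solution of the unforced Navier--Stokes
equations on $[0,T]\times\TT$. Consider any weak solution of
\eqref{fluid}--\eqref{balls} such that $a_0=\ep^2\om(0)$ satisfies
$|a_0|\le a_*$ and
\[
|V(0)|\le K_0,\qquad e_0:=\|u_0-\ub(0)\|+|a_0|\ep^{1/2}\le K_0 .
\]
Let $(\bar X,a)$ solve
\begin{equation}\label{ode}
\mu\bar X''=-R(a)\big(\bar X'-\ub(t,\bar X)\big),\qquad
\tfrac25\mu a'=-\Gamma(a),
\end{equation}
with $(\bar X,\bar X',a)(0)=(X(0),V(0),a_0)$. Then for small $\ep$ and a.e.\
$t\in(0,T)$,
\[
|X-\bar X|+|V-\bar X'|+|\ep^2\om-a|+\|u-\ub\|\le C\big(\ep|\log\ep|+e_0\big).
\]
The constant $C$ and the bound on $\ep$ depend only on $\mu$, $T$, $K_0$ and
$\ub$.
\end{Theorem}

\begin{Remark}
Any values of $V(0)$ and $a_0$ can be realized by modifying $\ub(0)$ in
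$B(X(0),2\ep)$, with $e_0\le C(\ep+|a_0|\ep^{1/2})\le C(\ep+|a_0|^2)$. For such
data, \eqref{expansion} shows that the Rubinow--Keller equation
\[
\mu\bar X''=-6\pi(\bar X'-\ub)+\pi e^{-20\pi t/\mu}\,a_0\times(\bar X'-\ub)
\]
gives the position and the velocity of the ball up to
$O(\ep|\log\ep|+|a_0|^2)$. This error is small compared with the size $|a_0|$ of
the lift whenever $\ep|\log\ep|\ll|a_0|\ll1$.
\end{Remark}

For the second result let $(\rho,v,a,\ub)$ be a smooth solution of \eqref{limit}
on $[0,T]\times\TT$ with $\rho>0$, $\int\rho=1$ and $|a|\le a_*$. Let
$Y(0,\cdot)$ be a smooth diffeomorphism of $\TT$ which pushes the Lebesgue
measure forward to $\rho(0)$; it exists by \cite{Mo}. Let
$\partial_tY=v(t,Y)$, and fix $\delta\in(0,\frac18]$ such that
\begin{equation}\label{delta}
|Y(t,\alpha)-Y(t,\alpha')|\ge8\delta|\alpha-\alpha'|
\qquad\text{for all }t\in[0,T],\ \alpha,\alpha'\in\TT .
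\end{equation}
For $1/d\in\mathbb N$ put $N=d^{-3}$, let $\alpha_1,\dots,\alpha_N$ be the
points of $d\mathbb Z^3/\mathbb Z^3$, and let $Y_i(t)=Y(t,\alpha_i)$.

\begin{Theorem}\label{t2}
Let $\ep=1/N=d^3$. Consider any weak solution of \eqref{fluid}--\eqref{balls}
with
\begin{equation}\label{data}
\begin{gathered}
X_i(0)=Y_i(0),\qquad V_i(0)=v(0,Y_i(0)),\qquad \ep^2\om_i(0)=a(0,Y_i(0)),\\
\Big\|u_0-\ub(0)-\sum_iS_i(0)\Big\|\le K_0d^2 .
\end{gathered}
\end{equation}
Here $S_i(0)$ is the steady flow around the $i$-th rotating ball, truncated at
distance $\delta d$ as in \eqref{scaled}. Then for small $d$ and a.e.\
$t\in(0,T)$,
\begin{gather*}
\max_i\Big(|X_i-Y_i|+|V_i-v(t,X_i)|+|\ep^2\om_i-a(t,X_i)|\Big)\le Cd^{11/10},\\
\|u-\ub\|_{L^1(\TT)}\le Cd .
\end{gather*}
In particular the balls do not collide on $[0,T]$. The constant $C$ and the
bound on $d$ depend only on $\mu$, $T$, $K_0$, $\delta$, $Y$ and the limit
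solution.
\end{Theorem}

\begin{Remark}
The field $u^*(0)$ of \eqref{ustar}, with $\ut(0)=\ub(0)$, is an example of data
satisfying \eqref{data}. The proof also gives
$\|u-\ub-\sum_iS_i\|\le Cd$. The flows $S_i$ carry kinetic energy of order one,
so $u$ does not converge strongly in $L^2$ when $a\ne0$. Their Reynolds stress
is the first term in \eqref{Sigma}.
\end{Remark}

\begin{Remark}
System \eqref{limit} differs from Eringen's in that the spin neither diffuses
nor responds to $\curl\ub$, which is negligible compared with $\om_i$. For $a=0$
it is the pressureless Euler--Navier--Stokes system. We do not treat large $a$
or random configurations.
\end{Remark}

Let us indicate the origin of the tools. The relative energy method is due to
Dafermos \cite{Da}. Carrying the comparison field along with the bodies of the
weak solution is the device used for uniqueness in \cite{GS,KNP}, and a relative
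energy is applied to small bodies in \cite{BN2,BFRZ2}. Truncated exterior flows
are the classical correctors of homogenization \cite{Al}; here they must solve
the nonlinear problem \eqref{cellU}. The energy controls only an average of the
velocities. We recover each of them by testing with the solution of an adjoint
problem, in the spirit of Lorentz's reciprocal theorem and of the force formula
in \cite[Lemma 5.1]{HS1}. Finally, a spinning ball induces at its neighbours a
velocity of order $d$, which is enough to destroy the separation. The leading
contributions cancel on a lattice, as in the point vortex method \cite{GHL}. A
remaining logarithm is harmless because the dynamics is of second order, as in
\cite{LP}.

\section{Relative energy inequality}

Let $u$ be a weak solution and $u^*$ a test field. We set
\[
w=u-u^*,\qquad E=\tfrac12\langle w,w\rangle,
\]
and define, for admissible $\psi\in H^1(\TT)$, the remainder
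\begin{equation}\label{rem}
\cR(\psi)=\langle\psi,(u^*)'\rangle
+\int(\nabla u^*-u^*\otimes u^*):\nabla\psi .
\end{equation}

\begin{Proposition}
For a.e.\ $t$ and every test field $\varphi$,
\begin{gather}
E(t)+\int_0^t\|\nabla w\|^2\le E(0)
+\int_0^t\Big(\int u^*\otimes w:\nabla w-\cR(w)\Big),\label{rei}\\
\big[\langle w,\varphi\rangle\big]_0^t=\int_0^t\Big(\langle w,\varphi'\rangle
+\int(w\otimes u+u^*\otimes w-\nabla w):\nabla\varphi-\cR(\varphi)\Big).
\label{diff}
\end{gather}
\end{Proposition}

\begin{proof}
We have $\frac{\rm d}{{\rm d}t}\langle u^*,\varphi\rangle
=\langle\varphi,(u^*)'\rangle+\langle u^*,\varphi'\rangle$. Subtracting this
from \eqref{weak} and using \eqref{rem} gives \eqref{diff}. Next, \eqref{energy}
and \eqref{weak} with $\varphi=u^*$ yield
\[
E(t)-E(0)\le-\int_0^t\Big(\int\nabla u:\nabla w+\langle w,(u^*)'\rangle
+\int u\otimes u:\nabla u^*\Big).
\]
Since $\dv u=0$, we have $\int u\otimes u:\nabla u^*=\int w\otimes u:\nabla u^*
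=-\int u^*\otimes u:\nabla w$. Expressing $\langle w,(u^*)'\rangle$ by
\eqref{rem} we obtain \eqref{rei}.
\end{proof}

\section{Flow around a spinning ball}

Besides \eqref{cellU} and \eqref{cellW} we need, for a unit vector $b$, the
adjoint problem
\begin{equation}\label{cellPhi}
\dv\sigma(\Phi,\Pi)+2(\DD\Phi)U=0,\quad\dv\Phi=0\ \text{ in }\Omega,\qquad
\Phi|_{\partial B}=b .
\end{equation}
The next lemma is proved in the Appendix. Parity always refers to the map
$y\mapsto-y$.

\begin{Lemma}\label{l:cell}
If $a_*$ is small enough, then for $|a|\le a_*$ the problems \eqref{cellU},
\eqref{cellW}, \eqref{cellPhi} have solutions in
$W^{2,p}_{\rm loc}(\overline\Omega)$, $p<\infty$, which depend smoothly on $a$.
The field $U$ is odd and vanishes for $a=0$. The fields $W$, $\Phi$ are even and
linear in $s$, $b$. For all $l\ge0$,
\[
|\nabla^k\partial_a^lU|\le C|y|^{-2-k},\qquad
|\nabla^k\partial_a^lW|\le C|s||y|^{-1-k},\qquad
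|\nabla^k\partial_a^l\Phi|\le C|y|^{-1-k}.
\]
These bounds hold in $\Omega$ for $k\le1$, and in $\{|y|\ge2\}$ for all $k$.
Each pressure has the parity opposite to that of its velocity, and satisfies in
$\{|y|\ge2\}$ the same bounds with one more power of decay. Moreover,
\eqref{expansion} holds.
\end{Lemma}

In particular we may assume that $\Gamma(a)\cdot a\ge0$, so that $|a|$ does not
increase along solutions of $\frac25\mu a'=-\Gamma(a)$.

We extend $U$, $W$, $\Phi$ to $B$ by $a\times y$, $s$, $b$, and truncate them as
follows. Let $\chi$ be a smooth radial function, equal to $1$ near
$\{|y|\le\frac12\}$ and compactly supported in $B$, and let
$\chi_L=\chi(\cdot/L)$, $L\ge8$. Take a Bogovski\u{\i} operator for the annulus
$\{\frac12<|y|<1\}$. It is a right inverse of the divergence on $C_c^\infty$
functions of zero mean, has values in $C_c^\infty$, and is bounded from
$W^{k,p}$ to $W^{k+1,p}$, see \cite[Section III.3]{Ga}. We average it with its
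conjugate by $y\mapsto-y$, rescale it to $\{L/2<|y|<L\}$, and call the result
$\mathcal B_L$. For $A\in\{U,W,\Phi\}$ let
\[
A^L=\chi_LA-\mathcal B_L(A\cdot\nabla\chi_L).
\]
This field is solenoidal, equals $A$ for $|y|\le L/2$ and is supported in
$\{|y|<L\}$. It has the parity of $A$ and satisfies the same bounds, uniformly
in $L$.

From now on
\begin{equation}\label{scales}
N=d^{-3},\qquad \ep\le d^3\le1,\qquad 0<\delta\le\tfrac14,\qquad L=\delta d/\ep,
\end{equation}
and $\ep$ is so small that $L\ge8$. For $X\in\TT$ put $D=B(X,\delta d)$,
$r=\ep+|x-X|$, $y=(x-X)/\ep$ and
\begin{equation}\label{scaled}
S(x)=\ep^{-1}U^L(y),\qquad Z(x)=W^L(y),\qquad \phi(x)=\Phi^L(y).
\end{equation}
These fields are supported in $D$. With an absolute constant $C_0$,
\begin{equation}\label{bounds}
\begin{gathered}
|S|\le C_0|a|\frac{\ep}{r^2},\qquad|\partial_aS|+|\nabla\phi|\le C\frac{\ep}{r^2},\\
|Z|+|\partial_aZ|\le C|s|\frac\ep r,\qquad|\phi|+|\partial_a\phi|\le C\frac\ep r .
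\end{gathered}
\end{equation}

\begin{Lemma}\label{l:id}
There are a vector field $g_1(a,z)$, odd in $z$, and a matrix field $g_0(a,z)$,
even in $z$, with the following properties. They are supported in
$|z|\le\delta$, and all their derivatives are bounded uniformly in $\ep$ and
$d$. For traceless $H$,
\begin{equation}\label{moments}
\int_{\R^3}g_0\dd z=R(a),\qquad
\int_{\R^3}g_1\cdot Hz\dd z=\Sigma(a):H+O(\ep/d)|H| .
\end{equation}
If $\psi\in H^1(\TT)$ is solenoidal and equals $V+\om\times(x-X)$ in $B(X,\ep)$,
then
\begin{align}
\int(\nabla S-S\otimes S):\nabla\psi
&=\ep\,\Gamma(a)\cdot\om-\frac{\ep}{d^4}\int g_1\big(a,\tfrac{x-X}d\big)\cdot\psi,
\label{idS}\\
\int\big(\nabla Z-Z\otimes S-S\otimes(Z-s)\big):\nabla\psi
&=\ep R(a)s\cdot V-\frac{\ep}{d^3}\int g_0\big(a,\tfrac{x-X}d\big)s\cdot\psi,
\label{idZ}\\
\Big|\int(\nabla\psi-\psi\otimes S-S\otimes\psi):\nabla\phi\Big|
&\le C\ep|V|+C\frac{\ep}{d^3}\int_D|\psi| .\label{idphi}
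\end{align}
\end{Lemma}

\begin{proof}
We pass to the variable $y$, in which $\psi=V+\ep\om\times y$ in $B$. Let
\begin{align*}
\sigma_1&=\sigma(U^L,\chi_LP)-U^L\otimes U^L,\\
\sigma_0&=\sigma(W^L,\chi_LQ)-W^L\otimes U^L-U^L\otimes(W^L-s).
\end{align*}
As $\psi$ is solenoidal, we may replace $\nabla S$, $\nabla Z$ by $2\DD S$,
$2\DD Z$ and insert the pressures. The ball $B$ then contributes nothing,
because there $\nabla\psi$ is constant and antisymmetric and $U$ has zero mean.
Thus the left sides of \eqref{idS} and \eqref{idZ} equal
$\int_\Omega\sigma_1:\nabla_y\psi\dd y$ and
$\ep\int_\Omega\sigma_0:\nabla_y\psi\dd y$.

We integrate by parts. The convective terms have no flux through $\partial B$,
since $U\cdot n=0$ and $W=s$ there. The tensor $\sigma_1$ is even and exerts no
force, while $\sigma_0$ is odd and exerts no torque. By \eqref{coef} this gives
\eqref{idS} and \eqref{idZ} with
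\[
g_1(a,z)=(d/\ep)^4(\dv\sigma_1)(dz/\ep),\qquad
g_0(a,z)s=(d/\ep)^3(\dv\sigma_0)(dz/\ep).
\]
The divergences, taken in $\Omega$, are supported in $\{L/2\le|y|\le L\}$. Their
$k$-th derivatives in $y$ are $O(L^{-4-k})$ and $O(|s|L^{-3-k})$, also after
differentiation in $a$. This proves the bounds on $g_1$, $g_0$.

The divergence theorem gives $\int_\Omega\dv\sigma_0=R(a)s$. Since
$\int_\Omega\DD U^L=\int_{\R^3}\DD U^L=0$, it also gives
\[
\int_\Omega\dv\sigma_1\cdot Hy\dd y
=\int_\Omega U^L\otimes U^L:H\dd y-\int_{\partial B}\sigma(U,P)n\cdot Hy\dd S
=\Sigma(a):H+O(L^{-1})|H| .
\]
Hence \eqref{moments} holds.

Finally, the integral in \eqref{idphi} equals
\[
\ep\int_\Omega\big(\sigma(\Phi^L,\chi_L\Pi):\nabla_y\psi
-2\psi\cdot(\DD\Phi^L)U^L\big)\dd y .
\]
We integrate by parts and use \eqref{cellPhi}. The stress is odd, so the
boundary term does not contain $\om$ and is bounded by $C\ep|V|$. The volume
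term is bounded by $C\ep L^{-3}\int_{|y|<L}|\psi|\dd y$.
\end{proof}

\section{The comparison field}\label{s:comp}

We keep \eqref{scales} and consider a weak solution on an interval
$[0,T']\subset[0,T]$ on which the balls $D_i(t)=B(X_i(t),\delta d)$ are
disjoint. We assume $|\ep^2\om_i(0)|\le a_*$ and define $a_i$ by
\begin{equation}\label{ai}
\tfrac25\mu a_i'=-\Gamma(a_i),\qquad a_i(0)=\ep^2\om_i(0).
\end{equation}
Suppose that we are given a solenoidal field $\ut\in C^1([0,T'];C^\infty(\TT))$
and vectors $V_i^*(t)$ such that, with $\ut_i=\ut(t,X_i)$ and $s_i=V_i^*-\ut_i$,
\begin{gather}
\mu(V_i^*)'=-R(a_i)s_i,\qquad V_i^*(0)=V_i(0),\label{Vstar}\\
\partial_t\ut+\ut\cdot\nabla\ut-\Delta\ut+\nabla\tilde p=\sum_if_i+\dv G,
\label{ambient}\\
f_i=\frac{\ep}{d^4}\,g_1\Big(a_i,\frac{x-X_i}d\Big)
+\frac{\ep}{d^3}\,g_0\Big(a_i,\frac{x-X_i}d\Big)s_i .\label{fi}
\end{gather}
Note that the $X_i$ are the centres of the balls of the weak solution. We assume
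that
\begin{equation}\label{hyp}
|\ut|+|\nabla\ut|+d|\nabla^2\ut|+d|\partial_t\ut|+d^2|\partial_t\nabla\ut|
+|V_i(0)|\le K,\qquad|G|\le K\ep/d .
\end{equation}
Such fields are constructed in Sections \ref{s:one} and \ref{s:many}. In the
present section $C$ depends only on $\mu$, $\delta$, $T$ and $K$. We write
$q_i=V_i-V_i^*$ and $r_i=\ep+|x-X_i|$. By \eqref{Vstar} and \eqref{hyp},
\begin{equation}\label{sbound}
|V_i^*|+|s_i|\le C,\qquad|s_i'|\le C(d^{-1}+|q_i|).
\end{equation}

We first make $\ut$ constant near each ball. Let $\zeta$ be a smooth function,
equal to $1$ for $|y|\le\frac32$ and to $0$ for $|y|\ge2$, and put
\[
z_i=\curl\Big[\zeta\Big(\frac{x-X_i}\ep\Big)\int_0^1\theta\,
\big(\ut(X_i+\theta(x-X_i))-\ut_i\big)\times(x-X_i)\dd\theta\Big].
\]
The integral is a vector potential of $\ut-\ut_i$. Therefore
$\uh=\ut-\sum_iz_i$ equals $\ut_i$ near $B_i$. For fields attached to the $i$-th
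ball a dot will denote $\partial_t+V_i\cdot\nabla$. The field $z_i$ is supported
in $\overline B(X_i,2\ep)$, and \eqref{hyp} together with $\ep\le d^3$ gives
\begin{equation}\label{zbound}
|z_i|\le C\ep,\qquad|\nabla z_i|\le C,\qquad|\dot z_i|\le C(1+|q_i|).
\end{equation}
Let $S_i$, $Z_i$ be the fields \eqref{scaled} with $(X,a,s)=(X_i,a_i,s_i)$. The
comparison field is
\begin{equation}\label{ustar}
u^*=\uh+\sum_i\Theta_i,\qquad\Theta_i=S_i+Z_i .
\end{equation}
It is a test field with $V_i[u^*]=V_i^*$ and $\om_i[u^*]=a_i/\ep^2$. In
particular $V_i[w]=q_i$ and $E(0)=\frac12\|u_0-u^*(0)\|^2$.

\begin{Lemma}\label{l:cons}
We have $\cR(\psi)=\sum_i\int\Theta_i\otimes q_i:\nabla\psi+\tilde\cR(\psi)$,
where
\[
\tilde\cR(\psi)=-\int G:\nabla\psi+\sum_i\int(G_i:\nabla\psi+h_i\cdot\psi).
\]
The fields $G_i$, $h_i$ are supported in $D_i$ and satisfy
\begin{equation}\label{Gh}
\int h_i=0,\qquad|G_i|+r_i|h_i|\le C(1+|q_i|)\frac{\ep}{r_i}.
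\end{equation}
\end{Lemma}

\begin{proof}
Put $h_i=\dot\Theta_i-\dot z_i$. By \eqref{ai} and \eqref{Vstar},
\begin{align*}
\langle\psi,(u^*)'\rangle={}&\int\partial_t\ut\cdot\psi
+\sum_i\int\big(h_i\cdot\psi+(\Theta_i-z_i)\otimes V_i:\nabla\psi\big)\\
&-\ep\sum_i\big(R(a_i)s_i\cdot V_i[\psi]+\Gamma(a_i)\cdot\om_i[\psi]\big).
\end{align*}
We insert this into \eqref{rem} and write $V_i=q_i+s_i+\ut_i$ in the term
$\Theta_i\otimes V_i$. We have $\int\ut_i\otimes\Theta_i:\nabla\psi=0$ and
\begin{align*}
\nabla\Theta_i-\Theta_i\otimes\Theta_i+\Theta_i\otimes s_i
={}&\big(\nabla S_i-S_i\otimes S_i\big)
+\big(\nabla Z_i-Z_i\otimes S_i-S_i\otimes(Z_i-s_i)\big)\\
&-Z_i\otimes(Z_i-s_i).
\end{align*}
By \eqref{idS} and \eqref{idZ}, the first two brackets cancel the terms with $R$
and $\Gamma$ and leave $-\int f_i\cdot\psi$. This in turn cancels the force in
\eqref{ambient}. We arrive at the stated formula with
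\begin{align*}
G_i={}&-Z_i\otimes(Z_i-s_i)-\Theta_i\otimes(\uh-\ut_i)-(\uh-\ut_i)\otimes\Theta_i\\
&-\nabla z_i+z_i\otimes(\uh-V_i)+\ut\otimes z_i .
\end{align*}
The bound for $G_i$ follows from \eqref{bounds}, \eqref{zbound} and
$|\uh-\ut_i|\le Cr_i$. Since $r_i\le Cd$ in $D_i$, \eqref{sbound} gives
\[
|\dot\Theta_i|\le C\ep r_i^{-2}+C|s_i'|\ep r_i^{-1}\le C(1+|q_i|)\ep r_i^{-2}.
\]
With \eqref{zbound} this is the bound for $h_i$. The mean of $h_i$ vanishes
because $h_i$ is solenoidal and compactly supported in the ball $D_i$.
\end{proof}

\begin{Proposition}\label{p:stab}
Let $a_*$ be a sufficiently small absolute constant, and let $\ep$ be small in
terms of $\mu$, $\delta$, $T$, $K$. If $e:=\|u_0-u^*(0)\|+\ep/d\le K$, then for
a.e.\ $t\in(0,T')$
\begin{gather}
E(t)+\int_0^t\|w\|_{H^1}^2\le Ce^2,\label{stab1}\\
\max_i|V_i-V_i^*|\le C\big(d^{-1/2}e+\ep|\log\ep|\big).\label{stab2}
\end{gather}
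\end{Proposition}

\begin{proof}
Let $\bar w_i$ be the mean of $w$ over $D_i$. We use Hardy's inequality in the
forms
\begin{equation}\label{hardy}
\Big\|\frac{w-\bar w_i}{r_i}\Big\|_{L^2(D_i)}\le C_1\|\nabla w\|_{L^2(D_i)},
\qquad\Big\|\frac w{r_i}\Big\|\le C\|w\|_{H^1},
\end{equation}
where $C_1$ is absolute by scaling.

\emph{Step 1: the energy.} By Lemma \ref{l:cons}, the integrand on the right of
\eqref{rei} is
\[
\int\uh\otimes w:\nabla w+\sum_i\int\Theta_i\otimes(w-q_i):\nabla w-\tilde\cR(w).
\]
The first term is at most $CE^{1/2}\|\nabla w\|$. In the second we write
$w-q_i=(w-\bar w_i)+(\bar w_i-q_i)$. By \eqref{bounds} we have
$|\Theta_i|\le(C_0a_*+C\ep)/r_i$ and $\|\Theta_i\|^2\le C\ep$. Moreover,
\[
\ep\sum_i\big(|\bar w_i|^2+|q_i|^2\big)\le C\ep d^{-3}\|w\|^2+CE\le CE .
\]
The second term is therefore bounded by
$C_1(C_0a_*+C\ep)\|\nabla w\|^2+CE^{1/2}\|\nabla w\|$. We choose $a_*$ with
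$C_0C_1a_*\le\frac18$.

In $\tilde\cR(w)$ we may replace $h_i\cdot w$ by $h_i\cdot(w-\bar w_i)$. As
$\|\ep/r_i\|_{L^2(D_i)}^2\le C\ep^2d$, \eqref{Gh} and \eqref{hardy} give
\[
|\tilde\cR(w)|\le C\Big(\frac{\ep^2}{d^2}
+\ep^2d\sum_i(1+|q_i|^2)\Big)^{1/2}\|\nabla w\|
\le C\Big(\frac\ep d+E^{1/2}\Big)\|\nabla w\| .
\]
Young's inequality and Gronwall's lemma now yield \eqref{stab1}.

\emph{Step 2: a single velocity.} Fix $i$ and a unit vector $b$. We apply
\eqref{diff} to the field $\phi$ of \eqref{scaled} with $(X,a)=(X_i,a_i)$. It
equals $b$ in $B_i$ and vanishes in the other balls. Thus
\[
\Big[\mu\ep\,q_i\cdot b+\int w\cdot\phi\Big]_0^t
=\int_0^t\big(I_1+I_2+I_3-\tilde\cR(\phi)\big),
\]
where
\begin{align*}
I_1&=-\int(\nabla w-w\otimes S_i-S_i\otimes w):\nabla\phi,\\
I_2&=\int w\cdot\dot\phi
+\int\big(w\otimes(\uh+Z_i-V_i)+(\uh+Z_i)\otimes w\big):\nabla\phi,\\
I_3&=\int(w\otimes w-\Theta_i\otimes q_i):\nabla\phi .
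\end{align*}
From \eqref{idphi} and $\int_{D_i}|w|\le Cd^{5/2}\|w\|_{L^6}$ we get
\[
|I_1|\le C\ep\big(|q_i|+d^{-1/2}\|w\|_{H^1}\big).
\]
By \eqref{bounds}, \eqref{Gh} and \eqref{hardy},
\begin{align*}
|I_2|&\le C\ep(1+|q_i|)\int_{D_i}|w|r_i^{-2}\le C\ep(1+|q_i|)\|w\|_{H^1},\\
|I_3|&\le C\ep\|w\|_{H^1}^2+C|q_i|\int_{D_i}\ep^2r_i^{-4}
\le C\ep\big(\|w\|_{H^1}^2+|q_i|\big),\\
|\tilde\cR(\phi)|&\le C\ep^2+C(1+|q_i|)\int_{D_i}\ep^2r_i^{-3}
\le C(1+|q_i|)\ep^2|\log\ep| .
\end{align*}
Also $|\int w\cdot\phi|\le C\ep\|w\|$ and $q_i(0)=0$. We divide by $\ep$, let
$b$ run through a basis, and use \eqref{stab1} and $e\le K$. The result is
\[
|q_i(t)|\le C\big(d^{-1/2}e+\ep|\log\ep|\big)+C\int_0^t(1+\|w\|_{H^1})|q_i| .
\]
Gronwall's lemma gives \eqref{stab2}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s:one}

The construction of $\ut$ is the same for both theorems. Let $\bar f$ be the
force in the equation for $\ub$. It is zero in Theorem \ref{t1}, and it is the
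right side of the fluid equation of \eqref{limit} in Theorem \ref{t2}. Let $\PP$
be the Leray projection, and let $\cU(t,t')$ be the solution operator of
\[
\partial_tc-\Delta c+\PP\dv(\ub\otimes c+c\otimes\ub)=0 .
\]
We put
\begin{equation}\label{cdef}
\ut=\ub+c,\qquad c(t)=\int_0^t\cU(t,t')\,\PP F(t')\dd t',\qquad
F=\sum_if_i-\bar f .
\end{equation}
Then \eqref{ambient} holds with $G=c\otimes c$. The curves $X_i$, $a_i$ being
given, \eqref{Vstar}, \eqref{fi} and \eqref{cdef} form a linear Volterra
equation for $(s_i)$, whose kernel is bounded for fixed $d$. It has a unique
continuous solution, and then $c\in C^1([0,T];C^\infty(\TT))$.

We estimate $c$ in the spaces $\cC^\kappa=B^\kappa_{\infty,\infty}(\TT)$,
$\kappa\in\R$, using the following standard facts, see \cite[Chapter 2]{BCD}.
The operator $\PP$ and multiplication by smooth functions are bounded on
$\cC^\kappa$. For $\theta\ge0$ and $0<\tau\le T$, the operator $e^{\tau\Delta}$
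maps $\cC^\kappa$ to $\cC^{\kappa+\theta}$ with norm at most
$C\tau^{-\theta/2}$. For integers $k\ge0$ and $\theta>0$,
\begin{equation}\label{interp}
C^{-1}\|f\|_{\cC^k}\le\|f\|_{C^k}
\le C\|f\|_{\cC^{k-\theta}}^{1/2}\|f\|_{\cC^{k+\theta}}^{1/2}.
\end{equation}
Writing $\tau=t-t'$, we deduce for solenoidal $f$ that
\begin{align}
\|\cU(t,t')f\|_{C^k}&\le C\tau^{-(k-\kappa)/2}\|f\|_{\cC^\kappa}
\qquad(\kappa<k),\label{P1}\\
\|(\cU(t,t')-e^{\tau\Delta})f\|_{L^\infty}&\le C\|f\|_{\cC^{-1}}.\label{P2}
\end{align}
Indeed, by Duhamel's formula and Gronwall's lemma with the kernel $\tau^{-1/2}$,
the operator $\cU$ has the smoothing property of $e^{\tau\Delta}$ for
$\theta\le1$. Composition extends this to all $\theta$, and \eqref{interp} gives
\eqref{P1}. Inserting \eqref{P1} with $(k,\kappa)=(0,-1)$ into Duhamel's formula
gives \eqref{P2}, because
$\int_0^\tau(\tau-\theta)^{-1/2}\theta^{-1/2}\dd\theta=\pi$.

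Now let $N=d=1$ and $\delta=\frac14$, and drop the index $i$. By \eqref{fi},
\eqref{P1} and \eqref{Vstar},
\[
\|c(t)\|_{C^k}\le C\ep\int_0^t\tau^{-1/2}(1+|s(t')|)\dd t',\qquad
|s(t)|\le C+\|c(t)\|_{L^\infty}+C\int_0^t|s| .
\]
Hence $|s|\le C$ and $\|c\|_{C^k}+\|\partial_tc\|_{C^k}\le C\ep$ for every $k$.
In particular \eqref{hyp} holds. By \eqref{bounds} and \eqref{zbound},
\[
\|u^*-\ub\|\le C\big(\ep+|a_0|\ep^{1/2}\big),
\]
so Proposition \ref{p:stab} applies with $e\le C(\ep+e_0)$. Since $E$ controls
$\|w\|^2$ and $\ep^{-1}|\ep^2\om-a|^2$, \eqref{stab1} gives the estimates for
$u$ and $\om$. By \eqref{stab2} and \eqref{Vstar},
\[
X'=V^*+O(\ep|\log\ep|+e_0),\qquad
\mu(V^*)'=-R(a)\big(V^*-\ub(t,X)\big)+O(\ep).
\]
We compare this system with \eqref{ode} by Gronwall's lemma, which completes the
proof. \qed

\section{Proof of Theorem \ref{t2}}\label{s:many}

Here $\ep=d^3$. Let $A(t,\alpha)=a(t,Y)$ and $\bar s(t,\alpha)=(v-\ub)(t,Y)$.
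System \eqref{limit} gives
\begin{gather}
\mu\partial_t^2Y=-R(A)\bar s,\qquad\tfrac25\mu\partial_tA=-\Gamma(A),\label{lagr}\\
\int\bar f\cdot\psi
=\int\big(R(A)\bar s\cdot\psi(Y)+\Sigma(A):\nabla\psi(Y)\big)\dd\alpha .
\label{fbar}
\end{gather}
In particular $a_i(t)=A(t,\alpha_i)$. We write $\bar s_i=\bar s(t,\alpha_i)$.

\subsection{The flow generated by the lattice}

We first study \eqref{cdef} with the balls in their limiting positions. Let
\[
\bar f_i=d^{-1}g_1\Big(a_i,\frac{x-Y_i}d\Big)
+g_0\Big(a_i,\frac{x-Y_i}d\Big)\bar s_i,\qquad F_0=\sum_i\bar f_i-\bar f,
\]
and let $c_0$ be given by the integral in \eqref{cdef} with $F_0$ in place of
$F$. By \eqref{delta}, the balls $B(Y_i,4\delta d)$ are disjoint.

\begin{Lemma}\label{l:lattice}
For $t\in[0,T]$, $\kappa\ge-3$ and $k\ge0$,
\begin{gather}
\|\PP F_0\|_{\cC^\kappa}\le Cd^{-1-\kappa},\qquad\|c_0\|_{C^k}\le Cd^{1-k},
\label{c0}\\
\max_i|c_0(t,Y_i(t))|\le C\beta,\qquad\text{where }\beta=d^{10/9}|\log d| .
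\label{c0i}
\end{gather}
\end{Lemma}

\begin{proof}
\emph{Step 1.} For smooth solenoidal $\psi$ we have
$\sum_i\int\bar f_i\cdot\psi=d^3\sum_ih(\alpha_i)$, where
\[
h(\alpha)=\int_{\R^3}\big(d^{-1}g_1(A,z)+g_0(A,z)\bar s\big)\cdot\psi(Y+dz)\dd z .
\]
Since $Y$ is a diffeomorphism, $\|h\|_{W^{4,1}}\le Cd^{-1}\|\psi\|_{W^{4,1}}$.
Expanding $h$ in a Fourier series we find
\[
\Big|d^3\sum_ih(\alpha_i)-\int h\Big|
\le\sum_{\nu\in d^{-1}\mathbb Z^3\setminus\{0\}}|\hat h(\nu)|
\le Cd^4\|h\|_{W^{4,1}}\le Cd^3\|\psi\|_{W^{4,1}} .
\]
Next we expand $\psi(Y+dz)$ by Taylor's formula with integral remainder. The
terms of order $0$ and $2$ vanish against $g_1$, and the term of order $1$
vanishes against $g_0$. By \eqref{moments}, \eqref{fbar} and $\ep/d=d^2$,
\[
\Big|\int h-\int\bar f\cdot\psi\Big|\le Cd^2\|\psi\|_{W^{3,1}} .
\]
Let $\Delta_j$ be the Littlewood--Paley blocks. Taking for $\psi$ the translates
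of the columns of the kernel of $\Delta_j\PP$, we obtain
\[
\|\Delta_j\PP F_0\|_{L^\infty}\le Cd^22^{3j}\qquad\text{for }2^j\le1/d .
\]
For $2^j>1/d$ we use $\|F_0\|_{C^k}\le Cd^{-1-k}$, which holds for all $k$. This
proves the first bound in \eqref{c0}. The second follows from \eqref{P1} with
$\kappa=k-1$ and $\kappa=-3$:
\[
\|c_0\|_{C^k}\le C\int_0^\infty
\min\big(\tau^{-1/2}d^{-k},\ \tau^{-(k+3)/2}d^2\big)\dd\tau\le Cd^{1-k}.
\]

\emph{Step 2.} Fix $i$ and $t$, and put $x_0=Y_i(t)$, $\tau_0=d^{16/9}$,
$\ell=d^{2/3}$. The times $t'$ with $\tau\ge\tau_0$ contribute at most
$Cd^2\tau_0^{-1/2}=Cd^{10/9}$ to $c_0(t,x_0)$. For the remaining times we
replace $\cU$ by $e^{\tau\Delta}$, which costs $C\tau_0$ by \eqref{P2} and
\eqref{c0}. The kernel $\mathcal K_\tau$ of $e^{\tau\Delta}\PP$ is even. Its
gradient is the periodization of the gradient of the Oseen kernel, whence
\[
|\nabla\mathcal K_\tau(x)|\le C(\sqrt\tau+|x|)^{-4},\qquad
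\|\mathcal K_\tau\|_{L^1}\le C|\log\tau| .
\]
Up to a uniformly bounded function, $F_0(t')$ is the sum of the fields
\[
b_j(x)=d^{-1}g_1\big(a_j(t'),(x-Y_j(t'))/d\big).
\]

If $|\alpha_j-\alpha_i|>\ell$, the ball $B(Y_j(t'),\delta d)$ lies at distance
at least $\delta|\alpha_j-\alpha_i|$ from $x_0$. As $b_j$ has zero mean,
\[
\sum_{|\alpha_j-\alpha_i|>\ell}|\mathcal K_\tau*b_j(x_0)|
\le C\sum_{|\alpha_j-\alpha_i|>\ell}d^3|\alpha_j-\alpha_i|^{-4}
\le C\ell^{-1}=Cd^{-2/3}.
\]
The set of the other indices is invariant under the reflection $j\mapsto j'$
defined by $\alpha_{j'}=2\alpha_i-\alpha_j$. For these indices,
\[
|a_j(t')-a_{j'}(t')|\le C\ell,\qquad
|Y_j(t')+Y_{j'}(t')-2x_0|\le C(\ell^2+\tau_0)\le C\ell^2\ll d .
\]
Because $g_1$ is odd, it follows that
\[
|b_j(x_0+x)+b_{j'}(x_0-x)|\le Cd^{-1}(\ell+\ell^2/d)\le Cd^{-2/3}.
\]
The left side vanishes unless $x_0+x\in B(Y_j(t'),2\delta d)$, and these balls
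are disjoint. So the part of $\sum_{|\alpha_j-\alpha_i|\le\ell}b_j$ which is
even about $x_0$ is bounded by $Cd^{-2/3}$. The odd part does not contribute to
the convolution at $x_0$. Altogether
\[
|\mathcal K_\tau*F_0(t')(x_0)|\le Cd^{-2/3}|\log\tau| .
\]
Integration over $0<\tau<\tau_0$ gives \eqref{c0i}.
\end{proof}

\subsection{Control of the positions}

Nothing prevents a priori the balls of the weak solution from approaching each
other. We therefore set
\[
\xi(t)=\max_i\max_{t'\le t}|X_i-Y_i|(t'),\qquad
\eta(t)=\max_i|s_i-\bar s_i|(t),
\]
and let $T'$ be the largest time in $[0,T]$ with $\xi(T')\le d^{21/20}$. Then
$T'>0$. For small $d$ we have $\xi\le\delta d$ on $[0,T']$, so the balls $D_i$
are disjoint there. We work on this interval.

We split $F=F_0+F_1+F_2$, and accordingly $c=c_0+c_1+c_2$, where
\[
F_1=\sum_i\big(\bar f_i(\cdot-X_i+Y_i)-\bar f_i\big),\qquad
F_2=\sum_ig_0\Big(a_i,\frac{x-X_i}d\Big)(s_i-\bar s_i).
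\]
Since $g_1$ has zero mean, Poincar\'e's inequality gives
\[
\Big|\int\bar f_i\cdot\psi\Big|\le C\|\psi\|_{W^{1,1}(B(Y_i,\delta d))}
\]
for any smooth $\psi$. Applying this to $\psi(\cdot+X_i-Y_i)-\psi$ and summing
over $i$, we get $|\int F_1\cdot\psi|\le C\xi\|\psi\|_{W^{2,1}}$. Also
$\|F_1\|_{C^k}\le C\xi d^{-2-k}$. Hence
\begin{equation}\label{F12}
\|F_1\|_{\cC^\kappa}\le C\xi d^{-2-\kappa}\quad(\kappa\ge-2),\qquad
\|F_2\|_{C^k}\le C\eta d^{-k},
\end{equation}
the second bound being immediate. We apply \eqref{P1} to $F_1$ with $\kappa=k-1$
for $\tau<d^2$ and with $\kappa=-2$ for $\tau>d^2$. To $F_2$ we apply it with
$\kappa=k-1$. This yields, for $k\ge1$,
\begin{equation}\label{c12}
\begin{gathered}
\|c_1\|_{L^\infty}\le C\xi|\log d|,\qquad\|c_1\|_{C^k}\le C\xi d^{-k},\\
\|c_2(t)\|_{C^k}\le Cd^{1-k}\int_0^t\tau^{-1/2}\eta(t')\dd t' .
\end{gathered}
\end{equation}

By \eqref{Vstar}, \eqref{lagr} and \eqref{data},
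\begin{equation}\label{VY}
|V_i^*-Y_i'|(t)\le C\int_0^t\eta .
\end{equation}
Moreover,
\[
s_i-\bar s_i=(V_i^*-Y_i')-\big(\ub(X_i)-\ub(Y_i)\big)-c(X_i),
\]
and $|c_0(X_i)|\le C(\beta+\xi)$ by Lemma \ref{l:lattice}. Using \eqref{c12},
with $k=1$ for $c_2$, we find
\[
\eta(t)\le C\big(\beta+\xi(t)|\log d|\big)+C\int_0^t\tau^{-1/2}\eta(t')\dd t' .
\]
As $\xi$ is nondecreasing, Gronwall's lemma gives
\begin{equation}\label{eta}
\eta(t)\le C\big(\beta+\xi(t)|\log d|\big)\le Cd .
\end{equation}

We can now verify \eqref{hyp}. By \eqref{c0} and \eqref{F12}--\eqref{eta},
\[
\|c\|_{C^k}\le Cd^{1-k}\quad(k\ge0),\qquad
\|\PP F\|_{\cC^\kappa}\le Cd^{-1-\kappa}\quad(\kappa\ge-1).
\]
The equation for $c$ and \eqref{interp} then give
$\|\partial_tc\|_{C^k}\le Cd^{-1-k}$. Finally $|G|=|c|^2\le Cd^2=C\ep/d$. Thus
\eqref{hyp} holds with $K$ independent of $d$ and $T'$. Furthermore,
\[
\Big\|\sum_i(Z_i-z_i)\Big\|^2\le CN\ep^2d=Cd^4,
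\]
so \eqref{data} implies $e\le Cd^2$. Proposition \ref{p:stab} gives
\begin{equation}\label{final}
E\le Cd^4,\qquad\max_i|V_i-V_i^*|\le Cd^{3/2}\le C\beta .
\end{equation}

Combining \eqref{VY}, \eqref{eta} and \eqref{final}, we obtain for a.e.\ $t<T'$
\[
\max_i|V_i-Y_i'|(t)\le C\beta+C|\log d|\int_0^t\xi .
\]
One more integration gives
$\xi(t)\le C\beta+C|\log d|\int_0^t(t-t')\xi(t')\dd t'$. By iteration,
\[
\xi(t)\le C\beta\cosh\big(C|\log d|^{1/2}t\big).
\]
The last factor grows more slowly than any power of $1/d$, and
$\frac{10}9>\frac{11}{10}$. Hence, for small $d$,
\[
\xi+\max_i|V_i-Y_i'|\le d^{11/10}\qquad\text{a.e. in }(0,T').
\]
By continuity $\xi(T')\le d^{11/10}<d^{21/20}$, which forces $T'=T$.

Since $Y_i'=v(t,Y_i)$, this proves the estimates for $X_i$ and $V_i$. The
estimate for $\om_i$ follows from $a_i=a(t,Y_i)$ and
$|\ep^2\om_i-a_i|^2\le C\ep E$. Lastly,
\[
u-\ub=w+c+\sum_i(Z_i-z_i)+\sum_iS_i .
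\]
The first three terms are $O(d)$ in $L^2$, and
$\sum_i\|S_i\|_{L^1}\le CN\ep d=Cd$. This completes the proof. \qed

\section{Appendix}

We prove Lemma \ref{l:cell}. Weighted estimates of the kind used here are
classical for exterior flows, see \cite{Ga,NP}.

\subsection{Solution of the exterior problems}

Let $\mathcal X_j$ be the space of fields $A\in C^1(\overline\Omega)$ with
finite norm $\sup(|y|^j|A|+|y|^{j+1}|\nabla A|)$. Consider
\begin{equation}\label{stokes}
-\Delta A+\nabla p=\dv F+h,\quad\dv A=0\ \text{ in }\Omega,\qquad
A|_{\partial B}=b+a\times y,\qquad A(\infty)=0 .
\end{equation}
We claim the following, with linear estimates in both cases.
\begin{itemize}
\item[(i)] If $F\in\mathcal X_2$ and $|y|^4h\in L^\infty$, there is a unique
solution $A\in\mathcal X_1$, and $A\in W^{2,p}_{\rm loc}(\overline\Omega)$ for
all $p<\infty$.
\item[(ii)] If $F\in\mathcal X_4$ is even, $h=0$ and $b=0$, then $A$ is odd and
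belongs to $\mathcal X_2$.
\end{itemize}
Extend $F$ to $B$ by $|y|F(y/|y|)$, and $h$ by zero. Let
$A_1=\mathcal G*(\dv F+h)$, where $\mathcal G$ is the fundamental solution of
the Stokes system. It is even and homogeneous of degree $-1$. In the term with
$F$ we split the convolution at $|y'-y|=|y|/2$ and integrate by parts in the
outer region. For $|y|\ge2$ and $k=0,1$, the $k$-th derivatives of this term are
then bounded by
\[
C|y|^{1-k}\sup_{|y'-y|\le|y|/2}\big(|F|+|y||\nabla F|\big)
+C\int_{|y'-y|>|y|/2}\frac{|F(y')|}{|y-y'|^{2+k}}\dd y' .
\]
This is $O(|y|^{-1-k})$ for $F\in\mathcal X_2$ and $O(|y|^{-2-k})$ for
$F\in\mathcal X_4$. The term with $h$ contributes $O(|y|^{-1-k})$. Locally
$A_1\in W^{2,p}$, because the source is bounded.

It remains to solve the homogeneous exterior problem for $A-A_1$, with boundary
data in $W^{2-1/p,p}(\partial B)$. By \cite[Chapter V]{Ga} it has a unique
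solution vanishing at infinity. This solution lies in
$W^{2,p}_{\rm loc}(\overline\Omega)$ and is the sum of $\mathcal G(y)f$, with
$f\in\R^3$, and of an element of $\mathcal X_2$, all bounded in terms of the
data. This proves (i). In case (ii) the solution is odd by uniqueness. Hence
$f=0$, which proves (ii).

Problem \eqref{cellU} is \eqref{stokes} with $F=-U\otimes U$. By (ii) and the
implicit function theorem, it has for small $a$ a unique small odd solution in
$\mathcal X_2$, and this solution is smooth in $a$. Problems \eqref{cellW} and
\eqref{cellPhi} are \eqref{stokes} with $F=-W\otimes U-U\otimes(W-s)$ and with
$h=2(\DD\Phi)U$, respectively. By (i) they are solved by Neumann series in the
even subspace of $\mathcal X_1$.

The bounds on higher derivatives follow by induction from interior estimates for
the Stokes system on dyadic annuli, applied to the equations and to their
derivatives in $a$. The pressures are normalized to vanish at infinity. Their
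parity and their bounds are then read off from the equations.

\subsection{Expansion of the coefficients}

In this subsection $r=|y|$ and $e=y/r$. The classical Stokes flows with boundary
values $a\times y$ and $b$ are
\[
U^0_a=\frac{a\times e}{r^2},\qquad W^0_b=f(r)b+g(r)(b\cdot e)e,\qquad
f=\frac3{4r}+\frac1{4r^3},\quad g=\frac3{4r}-\frac3{4r^3}.
\]
With the signs of \eqref{coef}, their torque and force are $8\pi a$ and
$6\pi b$. By construction, $U=U_a^0+O(|a|^2)$ in $\mathcal X_2$ and
$W=W_s^0+O(|a||s|)$ in $\mathcal X_1$. The decay of these fields justifies the
integrations by parts below.

\emph{The torque.} Testing \eqref{cellU} with $U_b^0$ gives
\[
\Gamma(a)\cdot b=8\pi a\cdot b+\int_\Omega(U\cdot\nabla U)\cdot U_b^0\dd y .
\]
The field $U_a^0\cdot\nabla U_a^0=r^{-6}a\times(a\times y)$ is orthogonal to
$b\times y$ in $L^2$ of each sphere. Hence the integral is $O(|a|^3)$.

\emph{The resistance.} We test \eqref{cellW} with $W_b^0$ and use
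$\int_\Omega s\otimes U:\nabla W_b^0=0$. This gives
\[
R(a)s\cdot b=6\pi s\cdot b+2\int_\Omega(s-W)\cdot(\DD W_b^0)U\dd y .
\]
Up to $O(|a|^2|s|)$ we may replace $W$, $U$ by $W_s^0$, $U_a^0$. Since
$f'+g/r=-\frac32r^{-4}$,
\[
2r^2(\DD W_b^0)U_a^0=-\frac3{2r^4}\big(b\cdot(a\times e)\big)e
+\frac{2g}r(b\cdot e)\,a\times e .
\]
After integration over the angles, the integral becomes
\[
-\frac{4\pi}3\,b\cdot(a\times s)\int_1^\infty
\Big(\frac{3(1-f-g)}{2r^4}+\frac{2g(1-f)}r\Big)\dd r
=-\frac{4\pi}3\Big(\frac1{16}+\frac{11}{16}\Big)b\cdot(a\times s).
\]
This equals $-\pi\,b\cdot(a\times s)$, as claimed.

\emph{The stress.} Let $H$ be symmetric and traceless. The Stokes flow with
boundary value $Hy$ is
\[
\Psi=r^{-5}Hy+\tfrac52(r^{-5}-r^{-7})(y\cdot Hy)\,y .
\]
It exerts no torque, so $\int_\Omega\DD U:\DD\Psi=0$. Testing \eqref{cellU} with
$\Psi$ therefore turns \eqref{Sigma} into
$\Sigma(a):H=\int_\Omega U\otimes U:(H-\nabla\Psi)\dd y$. Up to $O(|a|^3|H|)$
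this equals
\[
\int_\Omega\Big((1-r^{-5})\,U_a^0\cdot HU_a^0
-\tfrac52(r^{-5}-r^{-7})(y\cdot Hy)|U_a^0|^2\Big)\dd y .
\]
On the unit sphere, $(a\times e)\cdot H(a\times e)$ has integral
$-\frac{4\pi}3a\cdot Ha$, and $(e\cdot He)|a\times e|^2$ has integral
$-\frac{8\pi}{15}a\cdot Ha$. The radial integrals are $\frac56$ and
$\frac1{12}$. The result is
\[
\Big(-\frac{10\pi}9+\frac\pi9\Big)a\cdot Ha=-\pi\,a\cdot Ha .
\]
This completes the proof of \eqref{expansion} and of Lemma \ref{l:cell}.

\begin{thebibliography}{99}\small

\bibitem{Al} G. Allaire, Homogenization of the Navier--Stokes equations in open
sets perforated with tiny holes I, \emph{Arch. Ration. Mech. Anal.} 113 (1991).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and
Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Bi} W. G. Bickley, The secondary flow due to a sphere rotating in a
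viscous fluid, \emph{Phil. Mag.} 25 (1938).

\bibitem{BFRZ1} M. Bravin, E. Feireisl, A. Roy, A. Zarnescu, On the collective
effect of a large system of heavy particles immersed in a Newtonian fluid,
arXiv:2407.08595.

\bibitem{BFRZ2} M. Bravin, E. Feireisl, A. Roy, A. Zarnescu, On the impact of
clusters of rigid balls on the motion of a viscous fluid, arXiv:2607.16470.

\bibitem{BN1} M. Bravin, \v S. Ne\v casov\'a, On the velocity of a small rigid
body in a viscous incompressible fluid in dimension two and three,
arXiv:2208.12351.

\bibitem{BN2} M. Bravin, \v S. Ne\v casov\'a, On the trajectory of a light small
rigid body in an incompressible viscous fluid, arXiv:2211.15610.

\bibitem{CD} D. W. Condiff, J. S. Dahler, Fluid mechanical aspects of
antisymmetric stress, \emph{Phys. Fluids} 7 (1964).

\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability,
\emph{Arch. Ration. Mech. Anal.} 70 (1979).

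\bibitem{DGR} L. Desvillettes, F. Golse, V. Ricci, The mean-field limit for
solid particles in a Navier--Stokes flow, \emph{J. Stat. Phys.} 131 (2008).

\bibitem{Er} A. C. Eringen, Theory of micropolar fluids, \emph{J. Math. Mech.}
16 (1966).

\bibitem{Fe} E. Feireisl, On the motion of rigid bodies in a viscous
incompressible fluid, \emph{J. Evol. Equ.} 3 (2003).

\bibitem{FLR} F. Flandoli, M. Leocata, C. Ricci, The
Navier--Stokes--Vlasov--Fokker--Planck system as a scaling limit of particles in
a fluid, arXiv:1811.07924.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of
the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GS} O. Glass, F. Sueur, Uniqueness results for weak solutions of
two-dimensional fluid-solid systems, \emph{Arch. Ration. Mech. Anal.} 218
(2015).

\bibitem{GHL} J. Goodman, T. Y. Hou, J. Lowengrub, Convergence of the point
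vortex method for the 2-D Euler equations, \emph{Comm. Pure Appl. Math.} 43
(1990).

\bibitem{HI} J. He, D. Iftimie, On the small rigid body limit in 3D
incompressible flows, arXiv:1812.09196.

\bibitem{HMS} M. Hillairet, A. Moussa, F. Sueur, On the effect of polydispersity
and rotation on the Brinkman force induced by a cloud of particles on a viscous
incompressible flow, arXiv:1705.08628.

\bibitem{HoMeSc} R. M. H\"ofer, A. Mecherbet, R. Schubert, Derivation of the
monokinetic Vlasov--Stokes equations, arXiv:2511.14612.

\bibitem{HS1} R. M. H\"ofer, R. Schubert, Sedimentation of particles with very
small inertia I, arXiv:2302.04637.

\bibitem{HS2} R. M. H\"ofer, R. Schubert, Sedimentation of particles with very
small inertia II, arXiv:2311.01891.

\bibitem{JB} C. Jorge, D. Bartolo, Order by inertia in spinning active matter:
holey fluids and spin-textured crystals, arXiv:2605.28386.

\bibitem{KNP} O. Kreml, \v S. Ne\v casov\'a, T. Piasecki, Weak-strong uniqueness
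for the compressible fluid-rigid body interaction, \emph{J. Differential
Equations} 268 (2020).

\bibitem{LP} D. Lazarovici, P. Pickl, A mean field limit for the Vlasov--Poisson
system, \emph{Arch. Ration. Mech. Anal.} 225 (2017).

\bibitem{Mo} J. Moser, On the volume elements on a manifold, \emph{Trans. Amer.
Math. Soc.} 120 (1965).

\bibitem{NP} A. Novotn\'y, M. Padula, Note on decay of solutions of steady
Navier--Stokes equations in 3-D exterior domains, \emph{Differential Integral
Equations} 8 (1995).

\bibitem{RK} S. I. Rubinow, J. B. Keller, The transverse force on a spinning
sphere moving in a viscous fluid, \emph{J. Fluid Mech.} 11 (1961).

\end{thebibliography}

\end{document}
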